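# Selfinjective algebras with maximally saturated quasi-tubes: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaworska-Pastuszak, Kwiecień and Skowroński classified the selfinjective algebras having a generalized standard family of quasi-tubes maximally saturated by simple and projective modules. We give a direct proof. Every module on the mouth of such a quasi-tube has simple top and simple socle, and the quiver and relations can be read off from these modules. We also make explicit a condition used in the original proof, and show by an example that it cannot be omitted.

## 1. The theorem

Throughout, $K$ is an algebraically closed field. Algebras are basic and finite dimensional, and modules are finite dimensional right modules. Let $A$ be connected and selfinjective.

A *quasi-tube* of rank $r$ is a component of the Auslander–Reiten quiver $\Gamma_A$ with stable part $\mathbb{Z}\mathbb{A}_\infty/(\tau^r)$. A family $\mathcal C=(\mathcal C_\lambda)_{\lambda\in\Lambda}$ of quasi-tubes is *generalized standard* if $\operatorname{rad}^\infty(X,Y)=0$ for all $X,Y\in\mathcal C$. Following [JKS], it is *maximally saturated by simple and projective modules* if there are simple modules $S,T\notin\mathcal C$ such that:

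- **(MS1)** the number of simple modules plus the number of projective modules in $\mathcal C_\lambda$ is its rank minus one;
- **(MS2)** the composition factors of the modules in $\mathcal C$ are $S$, $T$, the simple modules in $\mathcal C$, and the tops and socles of the projective modules in $\mathcal C$;
- **(MS3)** $\mathcal C$ consists of all quasi-tubes containing a module with top $T$ and socle $S$.

Call the family *complete* if every module over $A/\operatorname{ann}\mathcal C$ with top $T$ and socle $S$ lies in $\mathcal C$.

**Theorem** ([JKS, Theorem 1.1]). *The following are equivalent.*

*(i) $\Gamma_A$ has a complete generalized standard family of quasi-tubes maximally saturated by simple and projective modules.*

*(ii) $A\cong\widehat B/(\varphi\nu_{\widehat B})$, where $B$ is a branch extension of a canonical algebra with respect to its canonical tubular family, and either $\varphi$ is strictly positive, or $\varphi$ is rigid and $B$ is canonical.*

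*In case (ii), the family can be chosen to contain every $A$-module with top $T$ and socle $S$.*

**The word "complete"** does not appear in [JKS]. Completeness is automatic if (MS3) is read as saying that $\mathcal C$ consists of all *components* containing such a module. The original proof uses it: in [JKS, §6], (MS3) is transferred without argument to a quotient of $A$, in order to obtain all the tubes of a canonical algebra. If (MS3) is read narrowly, as saying nothing about components other than quasi-tubes, then the printed implication (i)⇒(ii) is false. Section 6 gives a counterexample.

**Previous work.** The only proof I know is that of [JKS]. For (i)⇒(ii) it uses:

- the theory of coil enlargements [AST];
- a separate characterization of canonical algebras;
- a five-case analysis of possible extra arrows;
- about a dozen results on trace ideals adapted from [KSY, §7];
- the Skowroński–Yamagata theory of deforming ideals [SY1, SY2].

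For (ii)⇒(i) it uses the structure theory of selfinjective algebras of strictly canonical type [KS].

**What is new.** The proof below relies on none of these results. For (i)⇒(ii) it needs only basic Auslander–Reiten theory and Kronecker's classification of matrix pencils. The converse follows from three classical theorems, due to Geigle–Lenzing, Happel and Gabriel.

Several ingredients have precedents. Lemma 1 is standard; compare [EK, §2] and [CLZ]. The count in Step 2 is the equality case of an inequality of Malicki and Skowroński [MS]. Step 5 imitates Green's walk around a Brauer tree [Gr]. Lemma 3 is a variant of the Skowroński–Yamagata criterion, given here with a short proof. The tilting sheaves in Section 5 are of the kind described in [LM].

## 2. Conventions

We identify vertices with simple modules. Put $P(x)=e_xA$, and let $I(x)=P(\nu x)$ be the injective hull of $x$, where $\nu$ is the Nakayama functor. Paths from $x$ to $y$ lie in $e_xAe_y$ and define maps $P(y)\to P(x)$.

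We write $(X,Y)$ for the stable Hom space and $D$ for the $K$-dual. Recall that $\tau=\nu\Omega^2$ and $\operatorname{Ext}^1(X,Y)\cong D(Y,\tau X)$. Between a simple module and a nonprojective indecomposable, stable and ordinary Hom spaces agree.

The repetitive category $\widehat B$ has objects $(m,x)$, for $m\in\mathbb Z$ and $x$ a vertex of $B$. It consists of copies $B_m$ of $B$, joined by $e_{(m+1,x)}\widehat Be_{(m,y)}=e_x(DB)e_y$. The automorphism $\nu_{\widehat B}$ raises $m$ by one. An automorphism is *positive* if it never lowers $m$, *rigid* if it preserves $m$, and *strictly positive* if it is positive but not rigid.

We restate the definitions of [Ri, §§3.7, 4.4, 4.7] in terms of trees.

A *canonical algebra* $C$ has a source $T$, a sink $S$, and a two-dimensional space $V=e_TCe_S$. For each line $\lambda=Kv_\lambda$ in $V$, the vector $v_\lambda$ is subdivided into a path, the *arm* $\lambda$. Almost all arms have no inner vertex. The only relations are the linear relations among the $v_\lambda$. If $\gamma_y$ is the step of the arm leaving $y\ne S$, the modules $e_yC/\gamma_yC$ form the mouth of the canonical tube $\lambda$.

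A *branch* is a finite rooted tree in which each vertex $y$ has at most one left child $y^-$ and at most one right child $y^+$. Its arrows and relations are
$$y^+\xrightarrow{\ \delta_y\ }y\xrightarrow{\ \gamma_y\ }y^-,\qquad \delta_y\gamma_y=0 .$$
A *branch extension* of $C$ is obtained by making one-point extensions by distinct mouth modules and identifying each new vertex with the root of a branch.

Extending by $e_yC/\gamma_yC$ just adds a vertex $y^+$, an arrow $\delta_y$ and the relation $\delta_y\gamma_y=0$. So a branch extension of a canonical algebra amounts to the following.

> $(\ast)$ Take branches $\Delta_\lambda$, $\lambda\in\mathbb P(V)$, almost all with two vertices. Each has root $T$, and its chain $T,T^-,T^{--},\dots$ ends in a leaf $S$. Glue them at $S$ and $T$, and identify this chain with $v_\lambda$.

Here $T^\pm,\gamma_T,\delta_T$ depend on $\lambda$. If there are no right children, the algebra is canonical.

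## 3. Three lemmas

Let $\mathcal T$ be the stable part of a quasi-tube of rank $r$. Number its mouth modules $X_i$, $i\in\mathbb Z/r$, so that $\tau X_i=X_{i-1}$. Write $[a,b]$ for the module with quasi-socle $X_a$ and quasi-length $b-a+1$, and put $[a+1,a]=0$. We say that $X_a,\dots,X_b$ *occur* in $[a,b]$. The Auslander–Reiten triangles are
$$[a,b]\longrightarrow[a,b+1]\oplus[a+1,b]\longrightarrow[a+1,b+1].$$

**Lemma 1.**

*(a) Any irreducible maps $i,p$ as below fit into triangles*
$$[a,b]\xrightarrow{i}[a,b+1]\to X_{b+1},\qquad X_a\to[a,b]\xrightarrow{p}[a+1,b].$$

*(b) If $Y\notin\mathcal T\cup\Omega^{-1}\mathcal T$ is indecomposable, then $\dim([a,b],Y)=\sum_{j=a}^b\dim(X_j,Y)$.*

*(c) Suppose the quasi-tube is generalized standard and $\Omega\mathcal T\neq\mathcal T$. Then $([a,b],[c,d])\ne0$ if and only if $a\le c\le b\le d$ after translating $[c,d]$ by a multiple of $r$. In that case $X_b$ occurs in the target and $X_c$ occurs in the source.*

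*Proof.* In a triangle $X\to Y_1\oplus Y_2\to Z$, the maps $X\to Y_1$ and $Y_2\to Z$ have isomorphic cones, by the octahedral axiom. Every irreducible map is a component of a left almost split map, and also of a right almost split map. So (a) follows by induction on $b-a$.

For indecomposable $Y\notin\Omega^{-1}\mathcal T$, the almost split property gives
$$\dim([a,b+1],Y)+\dim([a+1,b],Y)=\dim([a,b],Y)+\dim([a+1,b+1],Y)-\varepsilon,$$
where $\varepsilon=1$ if $Y\cong[a,b]$ and $\varepsilon=0$ otherwise. This proves (b).

In (c), this recursion and its dual determine all dimensions from those between mouth modules. The same recursions hold for the uniserial nilpotent representations of a cyclic quiver, where (c) is clear. It therefore suffices to show that every nonisomorphism $f:X_a\to X_j$ is stably zero.

We claim that, for each $b\ge a$, there is a stable factorization $f=f_b\iota_b$. Here $\iota_b:X_a\to[a,b]$ is a composite of $b-a$ irreducible maps, and $p\iota_b=0$ for some irreducible $p:[a,b]\to[a+1,b]$ (with $p=0$ when $b=a$).

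Given this for $b$, complete $p$ to a left almost split map $(i,p)$. Since $f_b$ is not invertible, $f_b=f_{b+1}i+hp$, so $f=f_{b+1}i\iota_b$. The mesh relation $p'i=-i'p$ gives $p'i\iota_b=0$, which proves the claim. Finally, $\operatorname{rad}^n(X_a,X_j)=0$ for large $n$, so $f$ is stably zero. ∎

**Lemma 2.** *Let $x$ be a simple module. In both cases below, $\operatorname{rad}P(x)=N+N'$ with $N\cap N'=\operatorname{soc}P(x)$.*

*(a) If $\operatorname{rad}P(x)=[a,b]$, then $N\cong\Omega X_{b+1}$ and $N'\cong X_a$. In particular, $\operatorname{top}X_{b+1}=x$ and $\operatorname{soc}X_a=\nu^{-1}x$.*

*(b) If $x=[a,b]$, then $N\cong\Omega X_a$ and $N'\cong\nu^{-1}X_b$. In particular, $\operatorname{top}X_a=x=\operatorname{soc}X_b$.*

*Proof.* (a) The almost split sequence starting at $\operatorname{rad}P(x)$ gives
$$\operatorname{rad}P(x)/\operatorname{soc}P(x)=[a,b+1]\oplus[a+1,b].$$
Let $N,N'$ be the kernels of the projections from $\operatorname{rad}P(x)$ to these summands. They are nonzero proper submodules of $P(x)$, hence indecomposable and nonprojective. Lemma 1(a) identifies them.

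(b) Apply (a) to the tube $\Omega\mathcal T$, use $\Omega^2X_{b+1}=\nu^{-1}X_b$, and exchange the names $N,N'$. ∎

For the third lemma, choose a Frobenius form $f$ on $A$ whose Nakayama automorphism, defined by $f(ab)=f(\nu(b)a)$, satisfies $\nu(e_x)=e_{\nu x}$. Let $B=A/\mathfrak a$ be a nonzero quotient, and let $J$ be the right annihilator of $\mathfrak a$. Then $J=\{j:f(\mathfrak aj)=0\}$, which is also the left annihilator of $\nu^{-1}\mathfrak a$. Consequently:

- A right ideal $Z$ lies in $J$ exactly when $\nu Z$ is a $B$-module.
- The map $j\mapsto\psi=f(-\cdot j)$ identifies $J$ with $DB$, and sends $bj\nu^{-1}(c)$ to $b\psi c$.

Let $\Sigma$ be the vertex set of $B$ and $e=\sum_{x\in\Sigma}e_x$. Write $x>y$ if the quiver of $B$ has a nontrivial path from $x$ to $y$.

**Lemma 3.** *Suppose that $A\neq K$, that the quiver of $B$ is acyclic, and that:*

*(a) $e\mathfrak a\subseteq J$;*

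*(b) if $x\to y$ is an arrow of $B$ and $\nu y\in\Sigma$, then $B$ has an arrow $\nu x\to\nu y$.*

*Then the subalgebra*
$$B'=\bigoplus_{x\in\Sigma}Ke_x\oplus\bigoplus_{x>y}e_xAe_y$$
*of $eAe$ maps isomorphically onto $B$, and $B'\cap J=0$. Moreover, $A\cong\widehat B/(\varphi\nu_{\widehat B})$ with $\varphi$ positive. If $\varphi$ is rigid, then $\Sigma$ contains every vertex of $A$.*

*Proof.* We never have $\nu y>y$. Otherwise, applying (b) backwards along a path gives $\nu^2y>\nu y$, and iterating gives an infinite ascending chain. Now
$$e_xJe_y\cong D(e_{\nu y}Be_x),\qquad e_x(\nu J)e_y\cong D(e_yBe_{\nu^{-1}x}),$$
so both spaces vanish when $x>y$.

Also $e_x\notin J$. Otherwise $\nu x=x$ and $e_xAe_x=e_xJe_x$ is one-dimensional, forcing $P(x)$ to be simple and $A=K$. Thus $B'$ meets $J$ and $\nu J$ trivially.

The algebra $B'$ maps onto $B$. Condition (a) says that $\mathfrak ae\mathfrak a=0$, so also $\mathfrak ae\subseteq\nu J$. Since $1-e\in\mathfrak a$, we have $J\subseteq eA$ and $\nu J\subseteq Ae$. It follows that
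$$B'\cong B,\qquad J=e\mathfrak a,\qquad eA=B'\oplus J,\qquad Ae=B'\oplus\nu J .$$

In particular, $J\cdot\nu^{-1}J=0$. Hence there is a functor $F:\widehat B\to A$ sending $(m,x)$ to $\nu^mx$, the category $B_m$ to $\nu^mB'$, and the copy of $DB$ between $B_m$ and $B_{m-1}$ to $\nu^mJ$.

Suppose $e_p(\operatorname{rad}A)e_q\ne0$. By the two decompositions and the vanishing above, each lift of $p$ has a nonzero radical space to exactly one lift of $q$, and each lift of $q$ has one from exactly one lift of $p$. The functor $F$ maps this space isomorphically onto $e_p(\operatorname{rad}A)e_q$. We obtain a bijection $F^{-1}(p)\to F^{-1}(q)$. As $A$ is connected, all fibres are nonempty.

A fibre meets each $B_m$ at most once and is invariant under a positive power of $\nu_{\widehat B}$. So the index $m$ orders it like $\mathbb Z$. Our bijections lower $m$ by $0$ or $1$, and therefore preserve this order.

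Let $g$ send each object to its successor in its fibre. Then $g$ commutes with the bijections, so it extends uniquely to an automorphism of $\widehat B$ with $Fg=F$. The group $(g)$ acts freely and transitively on each fibre, whence $A\cong\widehat B/(g)$.

Since $g$ raises $m$, the automorphism $\varphi=g\nu_{\widehat B}^{-1}$ is positive. If $\varphi$ is rigid, every fibre meets $B_0$. ∎

## 4. Proof of (i)⇒(ii)

Let $U_\lambda$ be the set of simple modules in $\mathcal C_\lambda$. Let $W_\lambda$ and $W'_\lambda=\nu^{-1}W_\lambda$ be the sets of tops and socles of its projective modules. Write $U,W,W'$ for the unions over $\lambda$. The hypotheses are self-dual: duality exchanges $S$ with $T$, $W$ with $W'$, and $\nu$ with $\nu^{-1}$.

Maps between different components lie in $\operatorname{rad}^\infty$. This gives:

> **(GS)** Different quasi-tubes of $\mathcal C$ are orthogonal. A map between modules of $\mathcal C$ that factors through an indecomposable outside $\mathcal C$ is zero.

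### Step 1. Tops and socles

By (GS), no simple module outside $\mathcal C$ appears both in a top and in a socle of modules of $\mathcal C$.

Each $\mathcal C_\lambda$ contains a nonprojective module $Z$ with top $T$: take the module in (MS3), and factor out its socle if it is projective. The module $\tau\Omega^{-1}Z=\nu\Omega Z$ has socle $T$, so it is not in $\mathcal C$. Thus $\Omega^{-1}$ moves every tube of $\mathcal C$ out of $\mathcal C$. Hence Lemma 1(c) applies, and $W,W'$ lie outside $\mathcal C$.

The sets $\{T\}\cup W$, $U$ and $\{S\}\cup W'$ are therefore disjoint. By (MS2) and (GS), for $Z\in\mathcal C_\lambda$,
$$\operatorname{top}Z\in\operatorname{add}(\{T\}\cup U_\lambda\cup W_\lambda),\qquad \operatorname{soc}Z\in\operatorname{add}(\{S\}\cup U_\lambda\cup W'_\lambda).\tag{1}$$
For $w\in W$, $P=P(w)$ and nonprojective $Z$, Auslander–Reiten duality gives
$$\operatorname{Hom}(Z,w)\cong D(P/\operatorname{soc}P,Z),\qquad \operatorname{Hom}(\nu^{-1}w,Z)\cong D(Z,\operatorname{rad}P).\tag{2}$$
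Recall also that $\tau(P/\operatorname{soc}P)=\operatorname{rad}P$.

### Step 2. The mouth

Fix $\lambda$, and let $r$ be the rank of $\mathcal C_\lambda$. By Lemma 2, each element of $U_\lambda\cup W_\lambda$ is the top of a mouth module. By Lemma 1(c) and (2), it appears in the top of no other mouth module.

By (MS1), exactly one mouth module remains. Number it $X_0$. By (1), its top is a power of $T$, and $T\notin W_\lambda$. Lemma 1(b) now shows that $t=\dim(-,T)$ is additive on the tube. It takes the value $1$ by (MS3). So $\operatorname{top}X_0=T$, and $t$ counts the occurrences of $X_0$.

Dually, $S\notin W'_\lambda$, one mouth module $X_k$ with $0\le k<r$ has socle $S$, and $\dim(S,-)$ counts its occurrences. We have proved:

> Taking tops is a bijection from the mouth to $\{T\}\cup U_\lambda\cup W_\lambda$. Taking socles is a bijection from the mouth to $\{S\}\cup U_\lambda\cup W'_\lambda$.

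The two counts also show, for $u\in U_\lambda$ and projective $P\in\mathcal C_\lambda$, that
$$X_0\text{ occurs in neither }u\text{ nor }P/\operatorname{soc}P,\qquad X_k\text{ occurs in neither }u\text{ nor }\operatorname{rad}P.\tag{3}$$

### Step 3. The projective line

Let $E=[a,b]\in\mathcal C_\lambda$ have top $T$ and socle $S$.

If $\operatorname{top}X_a=u\in U$, then $u=[a,d]$ for some $d$. Lemma 1(c) gives a nonzero map $u\to E$ or $E\to u$, which is impossible. If $\operatorname{top}X_a=w\in W$, then $P(w)/\operatorname{soc}P(w)=[c,a]$ for some $c$. This module has a nonzero stable map to $E$, contradicting (2).

So $X_a=X_0$, and dually $X_b=X_k$. Since $t(E)=1$, the module $E$ is unique. It is $E_\lambda:=[0,k]$.

A submodule of $E_\lambda$ with top $T$ lies in $\mathcal C_\lambda$, by completeness and (GS), and so equals $E_\lambda$. Thus $T$ has multiplicity one in $E_\lambda$. Dually, so does $S$.

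Put $\bar A=A/\operatorname{ann}\mathcal C$ and $\bar V=e_T\bar Ae_S$. By completeness, the $E_\lambda$ are exactly the images of the nonzero maps
$$\psi\in\operatorname{Hom}(e_T\bar A,D(\bar Ae_S))=D\bar V.$$
By multiplicity one, the annihilator of such an image in $\bar V$ is $\ker\psi$. So taking annihilators is a bijection from the $E_\lambda$ to the hyperplanes of $\bar V$. These hyperplanes have zero intersection, and therefore
$$\operatorname{rad}(e_TAe_T)\,\bar V=0=\bar V\operatorname{rad}(e_SAe_S).\tag{4}$$

Now let $M_\lambda=[k+1,r]$, so that $\tau M_\lambda=[k,r-1]$. By (3) and Lemma 1(c), the four spaces
$$(M_\lambda,u),\quad(\operatorname{rad}P,\tau M_\lambda),\quad(u,\tau M_\lambda),\quad(M_\lambda,P/\operatorname{soc}P)$$
vanish. By (1), (2) and the counts of Step 2, $\operatorname{top}M_\lambda=T$ and $\operatorname{soc}\tau M_\lambda=S$. So $M_\lambda$ has a minimal presentation
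$$P(S)\xrightarrow{\ v_\lambda\ }P(T)\longrightarrow M_\lambda\longrightarrow0 .$$

Lemma 1(a) gives triangles $[k+1,r-1]\to M_\lambda\to X_0$ and $X_0\to E_\lambda\to[1,k]$. Since $t$ vanishes on $[k+1,r-1]$ and $[1,k]$, the maps $M_\lambda\to X_0\to E_\lambda$ are bijective on tops, hence surjective. Together with (GS), this shows that $v_\lambda$ annihilates $E_\mu$ exactly when $\mu=\lambda$.

The class $\bar v_\lambda\in\bar V$ is nonzero. Otherwise $M_\lambda$ would be projective over $\bar A$, although the almost split sequence ending in it consists of $\bar A$-modules. So $\bar v_\lambda$ is a nonzero vector lying in exactly one hyperplane. Hence $\dim\bar V=2$, and the $K\bar v_\lambda$ are all the lines of $\bar V$.

Since $M_\lambda$ is an $\bar A$-module, the kernel of $e_TAe_S\to\bar V$ lies in $v_\lambda A$, hence in $v_\lambda\operatorname{rad}(e_SAe_S)$. All lifts of $\bar v_\lambda$ therefore generate the same right ideal. We may thus choose all the $v_\lambda$ in one two-dimensional subspace $V\subseteq e_TAe_S$.

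By (MS1), all but finitely many $\mathcal C_\lambda$ have rank one. Call these $\lambda$ *generic*. For them $E_\lambda=M_\lambda=\tau M_\lambda$, and by (GS) this module has no composition factor in $W\cup W'$.

We record one more consequence of orthogonality.

> **(Inv)** If $\gamma:P(y)\to P(x)$ is a minimal presentation of $M\in\mathcal C_\lambda$, then $\gamma:Ze_x\to Ze_y$ is bijective for every $Z\in\mathcal C_\mu$ with $\mu\ne\lambda$.

Indeed, its kernel is $\operatorname{Hom}(M,Z)$ and its cokernel is $D\operatorname{Hom}(Z,\tau M)$.

### Step 4. Arrows of $A$

We claim the following restrictions. The right half of each row is dual to the left half.

| An arrow starting in | ends in | An arrow ending in | starts in |
|---|---|---|---|
| $W$ | $\{T\}\cup U\cup W$ | $W'$ | $\{S\}\cup U\cup W'$ |
| $U$ | $\{S\}\cup U\cup W'$ | $U$ | $\{T\}\cup U\cup W$ |
| $T$ | $\{S\}\cup U$ | $S$ | $\{T\}\cup U$ |
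| $S$ | $\{\nu^{-1}T\}\cup W'$ | $T$ | $\{\nu S\}\cup W$ |

The first two rows follow from (1), applied to $\operatorname{top}\operatorname{rad}P(w)$ and $\operatorname{soc}\tau u$. For the third, take $\lambda$ generic. Then $v_\lambda A$ has top $S$, and $\operatorname{rad}P(T)/v_\lambda A=\operatorname{rad}E_\lambda$ has composition factors in $\{S\}\cup U$.

Before proving the last row, we show:
$$\text{an arrow }\alpha:x\to y\text{ with }x\in\{S\}\cup W'\text{ and }y\notin W'\text{ annihilates }\mathcal C.\tag{5}$$

Suppose that $\alpha$ acts nontrivially on $Z\in\mathcal C_\lambda$. If $x\in W'$, there is a nonzero composite $Z\to I(y)\to I(x)$, contradicting (GS).

If $x=S$, then (MS2) and the rows already proved give $y\in W\cup\{T\}$. For $y\in W$, a nonzero composite $P(y)\to P(S)\to Z$ contradicts (GS). For $y=T$ and $\mu\ne\lambda$, the element $v_\mu\alpha v_\mu$ acts nontrivially on $Z$ by (Inv), contradicting (4). This proves (5).

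Put $R=\operatorname{rad}P(S)$. By (4), $v_\lambda\notin VR$, so $VR\cap v_\lambda A=v_\lambda R$. Thus $VR/v_\lambda R$ embeds in $M_\lambda e_S\operatorname{rad}A$, whose composition factors lie in $W'$ by (5). Consequently, for $x\notin W'$, *every* nonzero $v\in V$ maps $Re_x$ onto $VRe_x$.

By Kronecker's classification, a pencil whose nonzero members are all surjective is a direct sum of the standard pencils $K^{m+1}\rightrightarrows K^m$. Their kernels are spanned by the vectors $(1,\lambda,\dots,\lambda^m)$. So $Re_x$ is spanned by the kernels of the generic $v_\lambda$. On $P(S)$, such a $v_\lambda$ has kernel $\Omega^2E_\lambda\cong\nu^{-1}E_\lambda$. Hence
$$\nu R\text{ is a sum of modules }E_\lambda\text{ and of quotients of modules }P(w),\ w\in W.\tag{6}$$
This proves the last row.

### Step 5. The trees

Put $\Sigma=\{S,T\}\cup U\cup W$, which is disjoint from $W'$. Let $\mathfrak a$ be the ideal generated by $R=e_S\operatorname{rad}A$ and the $e_x$ with $x\notin\Sigma$. Put $B=A/\mathfrak a$. Its quiver consists of the arrows of $A$ within $\Sigma$ that do not start at $S$.

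By (5), the components at $W'$ form a submodule of any quotient of a module of $\mathcal C$. Using (5) again and (MS2), we get:
$$\text{a quotient of a module of }\mathcal C\text{ is a }B\text{-module if its socle lies in }\{S\}\cup U.\tag{7}$$
In particular, all $E_\lambda$ are $B$-modules. Since the kernel of $e_TAe_S\to\bar V$ lies in $\mathfrak a$ by Step 3, it follows that $e_TBe_S=\bar V$.

Fix $\lambda$. For $y\in\{T\}\cup U_\lambda\cup W_\lambda$, let $X(y)$ be the mouth module with top $y$. Its minimal presentation and injective hull give an exact sequence
$$P(y^-)\xrightarrow{\ \gamma_y\ }P(y)\xrightarrow{\ \delta_y\ }P(y^+),\qquad y^-=\operatorname{soc}\tau X(y),\quad y^+=\nu\operatorname{soc}X(y).\tag{8}$$
Call $y^-$ the *left child* of $y$ if it lies in $\{S\}\cup U$. Call $y^+$ the *right child* if it lies in $W$. By Step 2, every element of $\{S\}\cup U_\lambda\cup W_\lambda$ has exactly one parent, and $S$ has no children.

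Give $\operatorname{top}X_i$ the *position* $i$, so that $T$ has positions $0$ and $r$. Lemma 2 and (3) give:

- If $u=[a,b]$, with $1\le a\le b<r$, then $u$ has position $a$ and its parent has position $b+1$.
- If $\operatorname{rad}P(w)=[c,d]$, with $0\le c\le d<r-1$, then $w$ has position $d+1$ and its parent has position $c$.

Suppose the parent map had a cycle. Its vertex of least position would be some $u=[a,b]$. After moving to $b+1$, the cycle must step from a position greater than $b$ to one between $a$ and $b$. This step starts at some $w$ with $\operatorname{rad}P(w)=[c,d]$ and $a\le c\le b\le d$. Lemma 1(c) then gives $u=\operatorname{soc}P(w)\in W'$, a contradiction.

We therefore have a binary tree $\Delta_\lambda$ with root $T$. By (Inv), the vertices $T,T^-,T^{--},\dots$ are composition factors of a generic $E_\mu$ with $\mu\neq\lambda$. None lies in $W'$, so this chain ends at $S$. The product of its $\gamma$'s acts nontrivially on every $E_\mu$ with $\mu\ne\lambda$. Its class in $\bar V$ is thus a nonzero multiple of $\bar v_\lambda$.

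Next we determine the arrows of $B$. Let $x\in U_\lambda\cup W_\lambda$. The modules $N,N'$ of Lemma 2 have simple tops. Each contributes one arrow of $A$ starting at $x$, unless it equals $\operatorname{soc}P(x)$.

- The module $N\cong\Omega X(x)$ has top $x^-$. If it equals the socle, then $P(x)\in\mathcal C$ and $x^-\in W'$. So $N$ contributes an arrow of $B$ exactly when $x$ has a left child.
- For $x\in W$, we have $N'\cong X(y)$, where $y$ is the parent of $x$. This is not $\operatorname{soc}P(x)$, which lies outside $\mathcal C$. So it contributes an arrow $x\to y$.
- For $x=[a,b]\in U$, the module $N'\cong\nu^{-1}X_b$ contributes no arrow of $B$. If $a=b$, it is the socle. If $a<b$, then $\operatorname{top}X_b\ne T$ by (3). Nor is $\operatorname{top}X_b$ a simple module $[b,d]$, since $x$ would map nontrivially to that different simple module. So $\operatorname{top}N'\in W'$.

Finally, $\dim\operatorname{Ext}^1(T,u)=t(\tau^{-1}u)$ is $1$ if $T$ is the parent of $u$, and $0$ otherwise.

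Thus, apart from arrows $T\to S$, the quiver of $B$ is the union of the trees $\Delta_\lambda$. It is acyclic, because $S$ is a sink and deleting $S$ leaves a tree.

### Step 6. The covering

We check the two conditions of Lemma 3.

(a) By the table, $e\mathfrak a$ lies in the ideal generated by $R$ and the arrows $\alpha:u\to\nu^{-1}w$ with $u\in U$ and $w\in W$. By (6) and (7), $\nu R$ is a $B$-module. The module $\nu(\alpha A)$ is a quotient of $P(w)$ with socle $u$, so it too is a $B$-module. Hence $e\mathfrak a\subseteq J$.

(b) Let $x\to y$ be an arrow of $B$ with $\nu y\in\Sigma$. Then $\nu y\notin W$, because $y\notin W'$. Also $\nu x\ne\nu S$. The right half of the table gives $\nu x\in\{T\}\cup U\cup W$. So $\nu x\to\nu y$ is an arrow of $B$.

Therefore $A\cong\widehat B/(\varphi\nu_{\widehat B})$ with $\varphi$ positive. We identify $B$ with $B'$, so that products in $B$ can be computed in $A$.

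### Step 7. The relations

Whenever the corresponding child exists, $\gamma_y$ and $\delta_y$ are nonzero elements of $B$, and they represent the edges of the trees. By Step 5, the chains from $T$ to $S$ form a canonical algebra. It is closed under successors in $B$, so it accounts for all relations starting at $T$.

By (8), left multiplication by $\delta_y$ on $e_yB$ has kernel $\gamma_yB$. This is zero if $y$ has no left child.

If $y$ has a left child, then left multiplication by $\gamma_y$ on $e_{y^-}B$ is injective. Indeed, its kernel on $P(y^-)$ is $\Omega^2X(y)\cong\nu^{-1}\tau X(y)$. The module $\tau X(y)$ has socle $y^-$, so it is a $B$-module by (7). The kernel therefore lies in $J$, and $B'\cap J=0$.

For $x=y^+\in W$, the sum $\operatorname{rad}e_xB=\gamma_xB+\delta_yB$ is direct. The first summand is supported on descendants of $x$, and no path from $y$ reaches them.

So the only minimal relations starting in $U\cup W$ are the $\delta_y\gamma_y$. Thus $B$ has the form $(\ast)$.

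If $\varphi$ is not strictly positive, it is rigid, and $\Sigma$ contains all vertices of $A$. Then $W'$ is empty, and hence so is $W$. There are no right children, and $B$ is canonical. ∎

## 5. Proof of (ii)⇒(i)

Let $B$ be given by $(\ast)$, and let $\Delta_\lambda$ have $r_\lambda+1$ vertices. We use the following classical results.

**Weighted projective lines** [GL]. The category $\mathcal H$ of coherent sheaves on $\mathbb P(V)$ with weights $r_\lambda$ is hereditary, and $\operatorname{Ext}^1(X,Y)\cong D\operatorname{Hom}(Y,\tau X)$. Its indecomposables are bundles or torsion sheaves. The torsion sheaves form orthogonal standard tubes $\mathcal T_\lambda$ of rank $r_\lambda$ and have no nonzero maps to bundles. Every nonzero bundle maps nontrivially to each tube.

We have $\operatorname{Hom}(\mathcal O,\mathcal O(\vec c))=V$, and $v_\lambda$ factors through line bundles
$$\mathcal O=L_0\subset L_1\subset\dots\subset L_r=\mathcal O(\vec c),\qquad r=r_\lambda.$$
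The $X_i=L_i/L_{i-1}$ are the simple sheaves in $\mathcal T_\lambda$. These line bundles, for all $\lambda$, form a tilting sheaf with canonical endomorphism algebra. For $Z\in\mathcal T_\lambda$, the dimension of $\operatorname{Hom}(L_i,Z)$ is the multiplicity of $X_i$ in $Z$. For the line bundles on the other arms, it is the multiplicity of $X_0=X_r$.

**Happel's theorem** [Ha, II.4.9]. If $B$ has finite global dimension, the inclusion $\operatorname{mod}B\to\operatorname{mod}\widehat B$ extends to a triangle equivalence $D^b(B)\simeq\underline{\operatorname{mod}}\,\widehat B$.

**Push-down** [Ga, §3]. Let $G$ be a torsion-free group acting freely on $\widehat B$ with finitely many orbits. The push-down functor $\pi:\operatorname{mod}\widehat B\to\operatorname{mod}\widehat B/G$ is exact. It preserves simples, projectives, indecomposables and almost split sequences, and
$$\operatorname{Hom}(\pi X,\pi Y)=\bigoplus_{g\in G}\operatorname{Hom}(X,gY).$$

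### 5.1. A tilting sheaf

Number the vertices of $\Delta_\lambda$ by $0,\dots,r$, listing each vertex after its left subtree and before its right subtree. The subtree rooted at $y$ is then an interval $[a,b]$. Put $P_y=L_b/L_{a-1}$, where $L_{-1}=0$.

Thus $P_S=\mathcal O$ and $P_T=\mathcal O(\vec c)$. On the arm, $a=0$. Off the arm, $a\ge2$ and $P_y$ is torsion. Represent $\gamma_y$ by the inclusion and $\delta_y$ by the projection. For $y\ne S$, the complex
$$P_{y^-}\longrightarrow P_y\longrightarrow P_{y^+}\tag{9}$$
has $X_y$ as its only cohomology, in the middle. (Missing children give zero terms.) So the $P_y$ generate all the $L_i$, and hence $D^b(\mathcal H)$.

By Serre duality, $\operatorname{Ext}^1(P_y,P_z)\neq0$ would require intervals $[a,b]$ and $[c,d]$ in the same tree with $c<a\le d+1\le b$. But two subtree intervals are nested or are separated by a vertex. So $\bigoplus P_y$ is a tilting sheaf.

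Apart from $V$, its nonzero Hom spaces are one-dimensional. They are spanned by:

- inclusions of intervals with the same left endpoint;
- projections between intervals with the same right endpoint;
- maps through $\mathcal O(\vec c)$, from $\mathcal O$ or a bundle on another arm, to a torsion interval ending at $r$.

These correspond exactly to the paths not killed by the relations of $B$. Hence the endomorphism algebra is $B$, and
$$\underline{\operatorname{mod}}\,\widehat B\simeq D^b(\mathcal H).$$

### 5.2. Levels

Give an indecomposable $Z[q]$ the *level* $2q$ if $Z$ is a bundle, and $2q+1$ if $Z$ is torsion. The level is constant on stable components. Nonzero stable maps do not lower it, and $\nu=\tau[2]$ raises it by $4$. Indecomposable $B$-modules lie in $\mathcal H\cup\mathcal H[1]$, so they have levels $0,\dots,3$.

Let $E_\lambda=e_TB/\gamma_TB$, using the arm $\lambda$. Choose $\mu\ne\lambda$ with $r_\mu=1$. The element $v_\mu$ acts bijectively on $E_\lambda$ and, trivially, on every simple $B$-module other than $S,T$. So its cone, the simple sheaf in $\mathcal T_\mu$, has no nonzero maps to shifts of these modules. They therefore have odd level.

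The complex (9) maps nontrivially to the simple module $y$ and, when $y=T$, to $E_\lambda$. We conclude:

- Each of the $r_\lambda-1$ vertices of $\Delta_\lambda\setminus\{S,T\}$ lies in $\mathcal T_\lambda$ or $\mathcal T_\lambda[1]$. If there are no right children, all lie in $\mathcal T_\lambda$, since then $y=P_y/P_{y^-}$.
- The module $S=\mathcal O$ has level $0$. The module $T$ receives nonzero maps from all the tubes, so it has level $2$.
- The module $E_\lambda$ maps onto $T$, so it has level $1$ and lies in $\mathcal T_\lambda$.

Hence $\widehat B$ has exactly one simple module $T_q$ of each even level $2q$, with $T_0=S$ and $T_1=T$.

Let $\mathcal C_\lambda$ be the component of $\Gamma_{\widehat B}$ with stable part $\mathcal T_\lambda$. Since $\operatorname{rad}P(y)=y[-1]$, the projective $P(y)$ lies in $\mathcal C_\lambda$ exactly when $y\in\mathcal T_\lambda[1]$. This gives (MS1).

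An arrow $x\to y$ gives $(y,\tau x)\ne0$, so levels do not increase along paths. A module in $\mathcal C$ has top in levels at most $3$ and socle in levels at least $-1$. Every composition factor lies on a path from its top to its socle, and so has level in $[-1,3]$. The simple modules of these levels are exactly those listed in (MS2). If $B$ is canonical, only the levels $0,1,2$ appear.

### 5.3. Generalized standardness

For $X\in\operatorname{add}\mathcal C$, let $k_n:X\to X^{(n)}$ be the composite of $n$ successive minimal left almost split maps, taken summand by summand. Then $X^{(n)}\in\operatorname{add}\mathcal C$, and
$$\operatorname{rad}^n(X,Y)=\operatorname{Hom}(X^{(n)},Y)k_n,\qquad \operatorname{rad}^\infty(X,Y)=\operatorname{rad}^\infty(X^{(n)},Y)k_n.\tag{10}$$

Fix $Y\in\mathcal C$. Let $Y'\subseteq Y$ be the sum of the images of all maps in $\operatorname{rad}^\infty(\mathcal C,Y)$, and suppose $Y'\ne0$. Choose $h\in\operatorname{rad}^\infty(X,Y)$ with image $Y'$ and $X\in\operatorname{add}\mathcal C$. By (10), we may replace each projective summand $P$ of $X$ by $P/\operatorname{soc}P$.

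Again by (10), $h=h_nk_n$ with $h_n\in\operatorname{rad}^\infty$. The image of $h_n$ lies in $Y'$. So the epimorphism $X\to Y'$ factors through every $k_n$.

Let $Z$ be an indecomposable summand of $Y'$. The epimorphism $X\to Z$ is stably nonzero, since otherwise the projective cover of $Z$ would split off $X$. Dually, the inclusion of $Z$ in $Y$ (or in $\operatorname{rad}Y$, if $Y$ is projective) is stably nonzero. So $Z$ has level $1$.

But a nonzero map in a family of orthogonal standard tubes cannot factor through every $k_n$. Hence $Y'=0$, and $\mathcal C$ is generalized standard.

### 5.4. Passing to $A$

Put $g=\varphi\nu_{\widehat B}$. By §5.1, $\dim e_x\widehat Be_y=2$ exactly when $(x,y)=(T_{q+1},T_q)$ for some $q$. So there is an integer $n$ with $gT_q=T_{q+n}$ for all $q$.

A simple module $x$ of level $2q+1$ lies in a tube that receives a nonzero stable map from $T_q$ and sends one to $T_{q+1}$. The level of $gx$ is therefore odd and lies between $2(q+n)$ and $2(q+n)+2$. Thus $g$ raises the level of every simple module by $2n$.

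The vertices of $B_m$ are those of levels $4m,\dots,4m+3$. Hence $n=2$ if $\varphi$ is rigid, and $n\ge3$ if $\varphi$ is strictly positive. In both cases of (ii), §5.2 shows that $\mathcal C$ and $g^i\mathcal C$ have disjoint supports for $i\ne0$.

So $\pi$ is fully faithful on $\mathcal C$ and maps it isomorphically onto a family of components of $\Gamma_A$. This family is generalized standard by (10), and it inherits (MS1) and (MS2). It does not contain $\pi S$ or $\pi T$, because the orbits of $S$ and $T$ have even levels.

Finally, $T_q$ is a composition factor of the projective $\widehat B$-module $P(T_1)$ only for $q=1,0,-1$. Since $n\ge2$,
$$\operatorname{Hom}_A(P(\pi T),I(\pi S))=\operatorname{Hom}_{\widehat B}(P(T),I(S))=DV .$$
The $A$-modules with top $\pi T$ and socle $\pi S$ are the images of the nonzero maps in this space. They are therefore exactly the modules $\pi E_\lambda\in\pi\mathcal C_\lambda$. This proves (MS3), completeness, and the last assertion of the Theorem. ∎

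## 6. Completeness cannot be omitted

Let $A$ have vertices $\mathbb Z/3$, two arrows $a,b:i\to i+1$ at each vertex, and relations
$$ab=ba=0,\qquad a^3=b^3 .$$
This algebra is symmetric and special biserial, and its indecomposable projectives have dimension $6$. Take $T=0$ and $S=1$. Since $e_0Ae_1=Ka\oplus Kb$, the modules with top $T$ and socle $S$ are the two-dimensional Kronecker modules $E_\lambda$, $\lambda\in\mathbb P_1(K)$.

For $\lambda\ne0,\infty$, the module $E_\lambda$ is a band module. By the description of almost split sequences of band modules [BR], its homogeneous Kronecker tube is also a component of $\Gamma_A$. These tubes form a generalized standard family $\mathcal C$ satisfying (MS1) and (MS2).

The other two modules lie in no quasi-tube. To see this, regard $A$-modules as $\mathbb Z/3$-graded modules over
$$Q=K[[a,b]]/(ab,\,a^3-b^3).$$
The two modules are $Q/(a^2,b)$ and $Q/(a,b^2)$. Tate's resolution [Ta, Theorem 4] applies to two nested ideals generated by regular sequences. Here it is minimal, because $ab$ and $a^3-b^3$ lie in $(a,b)(a^2,b)$, and likewise in $(a,b)(a,b^2)$. It gives both modules the Poincaré series
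$$\frac{(1+z)^2}{(1-z^2)^2}=\frac1{(1-z)^2}.$$
Their Betti numbers are unbounded, so they are not $\tau$-periodic. Thus $\mathcal C$ satisfies (MS3) in the narrow sense.

Suppose $A$ were as in (ii), with $B$ having $m$ vertices. The vertices of $B_0$ lie in distinct orbits, so $m\le3$. Summing the dimensions of the projective $\widehat B$-modules at these vertices gives $2\dim B=6m$. But an algebra of the form $(\ast)$ has dimension $4$ when $m=2$, and dimension $7$ when $m=3$. So $A$ does not satisfy (ii).
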